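\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\newcommand{\brho}{{\boldsymbol{\rho}}}
\newcommand{\balpha}{{\boldsymbol{\alpha}}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\mom}{\operatorname{mom}}

\begin{document}

\title[Lattice walks and multiscale tilings]{Lattice walks and Lipschitz equivalence of multiscale substitution tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rao and Zhang attached a lattice walk to every contraction vector and used it to distinguish Cantor sets up to bi-Lipschitz maps.

We study the related question whether a multiscale substitution tiling of the plane is Lipschitz equivalent to $\Z^2$. Near a parameter at which the rank of the contraction vector drops to one, uniformly bi-Lipschitz maps force the lost coordinate of the walk to satisfy a linear differential equation.

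It follows that, for a residual set of angles, Sadun's generalized pinwheel tilings are not Lipschitz equivalent to $\Z^2$. We also construct incommensurable schemes, using only homotheties and translations, whose tilings are not equivalent to $\Z^2$, and others whose tilings are. Thus both alternatives occur in the rectifiability problem left open by the work of Smilansky and Solomon.
\end{abstract}

\maketitle

\section{Introduction}

A set $Y\subset\R^2$ is a \emph{separated net} if it is uniformly discrete and relatively dense. It is \emph{$L$-rectifiable} if some bijection $f:Y\to\Z^2$ satisfies
\begin{equation}
L^{-1}|x-y|\le |f(x)-f(y)|\le L|x-y|,\qquad x,y\in Y,
\end{equation}
and \emph{rectifiable} if this holds for some $L$. We apply the same words to a tiling, through the net formed by the centroids of its tiles.

Furstenberg and Gromov asked whether every separated net is rectifiable. Burago and Kleiner \cite{BK98} (1998) and McMullen \cite{Mc98} (1998) gave counterexamples. See \cite{SS26} for a recent survey.

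Later work has followed two lines. The first refines the counterexamples; for instance, Cortez and Navas \cite{CN16} made them repetitive, and a quantitative treatment is in \cite{DKK18}. Such nets are designed scale by scale to defeat larger and larger constants $L$. The second line concerns nets produced by a fixed geometric procedure, and there the answers have been positive: see Solomon \cite{So11} for primitive substitution tilings, \cite{ACG13} for linearly repetitive sets, and \cite{BK02,HKW14} for typical cut-and-project sets.

These results do not cover substitutions whose pieces have incommensurable sizes. Sadun \cite{Sa98} (1998) introduced such tilings by deforming the Conway--Radin pinwheel \cite{Ra94}. Smilansky and Solomon \cite{SS21} (2021) developed the general theory of \emph{multiscale substitution tilings}. They showed that incommensurable polygonal tilings are neither bounded displacements of a lattice \cite{SS21} nor almost linearly repetitive \cite{SS22}. Either property would have implied rectifiability, so the following problem remained.

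\medskip
\emph{Is every incommensurable multiscale substitution tiling rectifiable? Is any?}
\medskip

We show that the answers are no and yes. To our knowledge, rectifiability had not been decided for any incommensurable tiling of the plane, and no non-rectifiable tiling generated by one irreducible substitution rule was known.

Let $\Delta$ be a triangle of area $1$, and let $\brho=(\rho_1,\dots,\rho_m)\in(0,1)^m$ satisfy $\sum\rho_i^2=1$. A \emph{rule} with contraction vector $\brho$ has a finite set of labels. For each label $a$ it specifies a dissection $\Delta=\bigcup_{i=1}^m\phi_{a,i}(\Delta)$, where $\phi_{a,i}$ is a similarity of ratio $\rho_i$, and a label $a\cdot i$ for the $i$-th piece. Put
$$
\ell_i=-\log\rho_i,\qquad p_i=\rho_i^2,\qquad \ell_*=\max_i\ell_i,\qquad r=\max_i\rho_i.
$$
For a word $w=i_1\dots i_n$ put $\ell_w=\sum_j\ell_{i_j}$ and $p_w=\prod_jp_{i_j}$.

A \emph{labelled triangle} is a pair $Q=(\phi,a)$, where $\phi$ is a similarity; we also write $Q$ for the set $\phi(\Delta)$. Its \emph{height} $T(Q)$ is the logarithm of the ratio of $\phi$. Its children are $Qi=(\phi\circ\phi_{a,i},a\cdot i)$, and its descendants are denoted by $Qw$. We turn $Q$ into a \emph{supertile} by subdividing repeatedly: triangles of positive height are subdivided, those of negative height are not, and at height $0$ either choice is allowed. A tiling of $\R^2$ is \emph{generated by the rule} if, for every $t>0$, its tiles can be grouped into supertiles with heights in $[t,t+\ell_*]$. By compactness, this includes all tilings that are local limits of growing supertiles, as in \cite{Sa98,SS21}.

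We call a rule \emph{translational} if the orthogonal parts of the $\phi_{a,i}$ generate a finite group. Counting each orientation of each label as a prototile, we then obtain a scheme that uses only homotheties and translations. It is \emph{irreducible} if every prototile occurs among the descendants of every other.

The standard tool for proving rectifiability is the following.

\begin{pro}\label{BK} (\cite{BK02})
Let $Y\subset\R^2$ be a separated net. Suppose that for some $c>0$,
$$\sum_{j\ge1}\sup_B\big|4^{-j}\#(Y\cap B)-c\big|<\infty,$$
where $B$ ranges over the axis-parallel squares of side $2^j$. Then $Y$ is rectifiable.
\end{pro}

Our obstruction has a parallel in the theory of Cantor sets. Let $s$ be the \emph{rank} of the multiplicative group generated by $\rho_1,\dots,\rho_m$; the rule is \emph{incommensurable} if $s\ge2$. In a pseudo-basis $\lambda_1,\dots,\lambda_s$ (see \cite{RRW12}) each $\rho_i$ has an exponent vector $X_i\in\Z^s$, and words become paths of the walk
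$$
\kappa(i_1\dots i_n)=X_{i_1}+\dots+X_{i_n}.
$$
The size of a piece is one coordinate of this walk: $\ell_w=\kappa(w)\cdot\balpha$, where $\balpha=-(\log\lambda_j)_j$. Rao and Zhang \cite{RZ15}, building on \cite{RRW12,FRZ15}, counted the paths entering cut sets and showed that bi-Lipschitz maps between dust-like self-similar sets are sensitive to the other coordinates too. Their invariant, the directional growth function, relies on the gaps of a Cantor set. We use cut sets to count tiles, and detect a second coordinate in the derivative of the map instead.

Consider a \emph{family} of rules, in which $\Delta$ and the $\phi_{a,i}$ depend real-analytically on a parameter $\theta$ and the labels $a\cdot i$ are fixed. Call $\theta_0$ \emph{resonant} if $\brho(\theta_0)$ has rank one and the numbers $k_i=\ell_i'(\theta_0)$ are not all zero. Put $k_w=\sum_jk_{i_j}$. In our examples $k_w=\kappa(w)\cdot\balpha'(\theta_0)$ is the coordinate of a planar walk that sizes no longer record at $\theta_0$.

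Fix the rule $\theta_0$ and a label $a$, and give $\Delta$ that label. A \emph{martingale} is a sequence of functions $M_n$ on $\Delta$, with $M_0=0$, such that on each descendant of generation $n$ the function $M_n$ is constant and equals the mean of $M_{n+1}$. It is \emph{diffusive} if $\|M_n\|_2^2=O(n)$. It then converges to a distribution $M$ (Lemma \ref{sob}). Differentiating $\sum\rho_i^2=1$ gives $\sum p_ik_i=0$. So the function $S^a_n$, equal to $k_w$ on the descendant indexed by $w$ for $|w|=n$, is a diffusive martingale. We call its limit $S^a$ the \emph{transversal field}.

\begin{defi}\label{adm}{\rm
A unit vector $v$ is \emph{admissible} for the label $a$ if some diffusive martingale satisfies $\partial_vM=\partial_{v^\perp}S^a$ in the interior of $\Delta$.}
\end{defi}

Our main result is the following obstruction.

\begin{theorem}\label{main}
Let $\theta_0$ be resonant, and suppose that the rule $\theta_0$ has no admissible vector for any label. Then for every $L$ there is $\delta>0$ such that, for $0<|\theta-\theta_0|<\delta$, no tiling generated by the rule $\theta$ is $L$-rectifiable.

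Consequently, if such $\theta_0$ are dense, then for a residual set of $\theta$ no tiling generated by the rule $\theta$ is rectifiable.
\end{theorem}

Sadun's rule has one label. Let $\Delta_\theta=ABC$ have a right angle at $C$ and the angle $\theta$ at $A$. Let $D$ be the foot of the altitude from $C$, and let $P$ be the midpoint of $AC$. Draw $CD$, $PD$, and the perpendiculars from $P$ to $AD$ and $CD$. This gives four pieces of ratio $\frac12\cos\theta$ and one of ratio $\sin\theta$. The pinwheel is the case $\tan\theta=\frac12$.

\begin{theorem}\label{sadun}
For a residual set of $\theta\in(0,\pi/2)$, no tiling generated by Sadun's rule is rectifiable.
\end{theorem}

Infinitely many orientations are not needed, and incommensurability alone is not an obstruction.

\begin{theorem}\label{trans}
There are two explicit families of irreducible translational rules on $\Delta_\theta$, $0<\theta<\pi/4$, both incommensurable for all but countably many $\theta$, with the following properties.

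(i) In the first family, for a residual set of $\theta$, no generated tiling is rectifiable.

(ii) In the second family, for almost every $\theta$, every generated tiling is rectifiable.
\end{theorem}

Our non-rectifiable parameters are of Liouville type. We do not decide what happens for almost every angle in Sadun's family.

Section 2 contains two lemmas on Jacobians. Section 3 studies the walk and the transversal field. Theorems \ref{main}, \ref{sadun} and \ref{trans} are proved in Sections 4, 5 and 6.

\section{\textbf{Lipschitz maps and densities}}

For a Lipschitz map $f:\R^2\to\R^2$ and a labelled triangle $Q$, let $A(Q)$ and $J(Q)$ be the means over $Q$ of $Df$ and $\det Df$. For matrices, $A\cdot B$ and $|A|$ denote the Euclidean inner product and norm. Constants $C$ may depend on $L$ and on the rule, but they are locally uniform in $\theta$.

The passage from nets to Jacobians goes back to \cite{BK98,Mc98}. We need it in the following form.

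\begin{lemma}\label{jac}
Suppose that a generated tiling is $L$-rectifiable. Then there is an $L$-Lipschitz map $f:\R^2\to\R^2$ such that every supertile $Q$ of the tiling, with height $T\ge0$ and $n(Q)$ tiles, satisfies
$$|J(Q)-e^{-2T}n(Q)|\le Ce^{-T}.$$
\end{lemma}

\begin{proof}
By Kirszbraun's theorem, the bijection $Y\to\Z^2$ and its inverse extend to $L$-Lipschitz maps $f,g$ of the plane. Both $g\circ f$ and $f\circ g$ move points by at most a constant $C_1$. So $f$ and $g$ are proper, and the product of their degrees is $1$. After a reflection of $\Z^2$ we may assume $\deg f=1$. Then $\int_{f^{-1}(U)}\det Df$ is the area of $U$, for every bounded Borel set $U$.

Let $U$ be the union of the half-open unit squares centred at the points of $f(Y\cap Q)$. Its area is $n(Q)$. If $f(x)$ lies in the square centred at $f(y)$, where $y\in Y$, then applying $g$ gives $|x-y|\le C_1+L$. Hence $f^{-1}(U)$ and $Q$ differ only within distance $C_1+L$ of $\partial Q$. That region has area $O(e^T)$.
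\end{proof}

The next lemma quantifies the classical weak continuity of the Jacobian.

\begin{lemma}\label{weak}
If $f$ is $L$-Lipschitz, then for all $Q$ and $n\geq 1$,
$$
|J(Q)-\det A(Q)|\le C\sum_{|w|=n}p_w|A(Qw)-A(Q)|^2+Cr^{n/2}.
$$
\end{lemma}

\begin{proof}
Scale $Q$ to have area $1$, and put $g(x)=f(x)-A(Q)x$. Since $\int_QDg=0$, we have $J(Q)-\det A(Q)=\int_Q\det Dg$. Let $\tilde g=g*\zeta_\delta$, where $\zeta_\delta$ is a standard mollifier of radius $\delta=r^{n/2}$. Then $|g-\tilde g|\le C\delta$, and both maps are $C$-Lipschitz. Stokes' theorem, applied to
$$
dg_1\wedge dg_2-d\tilde g_1\wedge d\tilde g_2=d(g_1-\tilde g_1)\wedge dg_2+d\tilde g_1\wedge d(g_2-\tilde g_2),
$$
gives $\int_Q\det Dg=\int_Q\det D\tilde g+O(\delta)$.

Let $H$ equal $A(Qw)-A(Q)$ on $Qw$ for $|w|=n$, and $0$ outside $Q$. The bounded function $Dg-H$ has mean zero on each $Qw$, and these triangles have diameter $O(\delta^2)$. Therefore $D\tilde g=H*\zeta_\delta+O(\delta)$ at the points of $Q$ farther than $\delta$ from $\partial Q$. It follows that $\int_Q|D\tilde g|^2\le2\|H\|_2^2+C\delta$, which proves the lemma.
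\end{proof}

\section{\textbf{The associated lattice walk}}

\subsection{Multiplicity and cut sets}
As in \cite{RZ15}, let $\mathbf m(z)$ be the number of words with $\kappa(w)=z$. For $T>0$, the \emph{cut set} at level $T$ consists of the words with $\ell_w\ge T$ that have no proper prefix with this property. Its cardinality is
\begin{equation}\label{N}
N(T)=1+(m-1)\sum_{z\cdot\balpha<T}\mathbf m(z)=1+(m-1)\#\{w:\ell_w<T\}.
\end{equation}
This formula also defines $N(T)=1$ for $T\le0$. A supertile of height $T$ has between $N(T)$ and $N(T+0)$ tiles. The \emph{density} $F(T)=e^{-2T}N(T)$ satisfies
\begin{equation}\label{ren}
F(T)=\sum_ip_iF(T-\ell_i),\qquad T>0.
\end{equation}
In particular $1\le F\le e^{2\ell_*}$ on $[-\ell_*,\infty)$.

\subsection{Density near a resonance}
Let $\theta_0$ be resonant, and let $h>0$ generate the additive group spanned by the $\ell_i(\theta_0)$. Put
$$
\varepsilon=\theta-\theta_0,\qquad \eta_w=\ell_w(\theta)-\ell_w(\theta_0),\qquad \sigma^2=\sum_ip_i(\theta_0)k_i^2>0.
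$$
Thus $\ell_w(\theta)\equiv\eta_w\pmod h$ and $\eta_i=\varepsilon k_i+O(\varepsilon^2)$. Expanding the identity $\sum p_i(\theta)e^{2\eta_i}=1$, we get
\begin{equation}\label{moments}
\sum_ip_i(\theta)\eta_i=-\sigma^2\varepsilon^2+O(|\varepsilon|^3),\qquad
\sum_ip_i(\theta)\eta_i^2=\sigma^2\varepsilon^2+O(|\varepsilon|^3).
\end{equation}

\begin{lemma}\label{heat}
There is a smooth function $u(t,x)$ on $(0,\infty)\times\R$ such that, as $\varepsilon\to0$,
$$
\sup\big\{|F_\theta(T)-u(\varepsilon^2T,T)|:\ 1/5\le\varepsilon^2T\le3\big\}\to0.
$$
It is bounded between positive constants, and for each $t$ it is $h$-periodic and non-constant in $x$.
\end{lemma}

\begin{proof}
By \eqref{ren} and the discrete renewal theorem, $F_{\theta_0}(jh)$ converges to some $c_0\ge1$. Since $N_{\theta_0}$ is constant on each interval $((j-1)h,jh]$, we have $F_{\theta_0}(T)-g(T)\to0$ as $T\to\infty$, where
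$$
g(x)=c_0\exp\big(2h\lceil x/h\rceil-2x\big).
$$
Let $\bar\ell=\sum p_i(\theta_0)\ell_i(\theta_0)$ and $\beta=\sigma^2/\bar\ell$. With $Z$ a standard normal variable, define
$$
u(t,x)=\E\,g\big(x+\beta t+\sqrt{\beta t}\,Z\big).
$$
This function has the stated properties, because convolution with a Gaussian annihilates no Fourier coefficient of $g$.

It suffices to prove convergence along sequences for which $\varepsilon^2T\to t>0$ and $T\to x$ modulo $h$. Fix $R>2\ell_*$. Choose independent letters with law $p(\theta)$, and stop at the first word $w$ for which $T'=T-\ell_w\le R$. By \eqref{ren}, $F_\theta(T)=\E F_\theta(T')$.

The law of large numbers gives $\varepsilon^2|w|\to t/\bar\ell$ in probability. By \eqref{moments}, the central limit theorem and Kolmogorov's maximal inequality, $\eta_w$ converges in law to a normal variable with mean $-\beta t$ and variance $\beta t$. Since $T'\equiv T-\eta_w\pmod h$, we obtain $\E g(T')\to u(t,x)$, and the limiting law of $T'$ modulo $h$ has no atoms. By \eqref{N}, on any compact set disjoint from $h\Z$ we have $F_\theta=F_{\theta_0}$ for small $\varepsilon$. Hence
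$$
\limsup|F_\theta(T)-u(t,x)|\le\sup_{y\ge R-2\ell_*}|F_{\theta_0}(y)-g(y)|.
$$
Now let $R\to\infty$.
\end{proof}

\subsection{The transversal field}
In this subsection the rule is fixed. Functions on $\Delta$ are extended by zero, and $H^s$ denotes the usual Sobolev space.

\begin{lemma}\label{sob}
A diffusive martingale converges in $H^{-1/4}(\R^2)$, and its limit satisfies
$$
\|M\|_{H^{-1/4}}^2\le C\sum_{j\ge0}r^{j/4}\|M_{j+1}-M_j\|_2^2.
$$
\end{lemma}

\begin{proof}
The difference $D_j=M_{j+1}-M_j$ has mean zero on each triangle of generation $j$. Poincar\'e's inequality on these triangles gives $\|D_j\|_{H^{-1}}\le Cr^j\|D_j\|_2$. By interpolation, $\|D_j\|_{H^{-1/4}}\le Cr^{j/4}\|D_j\|_2$. Sum over $j$ and apply the Cauchy--Schwarz inequality.
\end{proof}

For a compactly supported distribution $U$ and a unit vector $v$, put
$$
I(U,v)=\int_{\R^2}\frac{(1+|\xi|^2)^{3/4}}{1+(\xi\cdot v)^2}\,|\widehat U(\xi)|^2\,d\xi\in[0,\infty].
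$$

\begin{lemma}\label{field}
Let $v$ be admissible for $a$, with martingale $M$.

(i) Let $(\phi_w,a\cdot w)$ be a descendant of $(\mathrm{id},a)$, and let $O_w$ be the orthogonal part of $\phi_w$. Then $O_w^{-1}v$ is admissible for $a\cdot w$, with martingale
$$M^w_n=\pm(M_{|w|+n}-M_{|w|})\circ\phi_w.$$

(ii) If $\psi$ is smooth and supported in the interior of $\Delta$, then
$$I(\psi S^a,v)\le C_\psi\big(1+\|M\|_{H^{-1/4}}^2\big),$$
where $C_\psi$ does not depend on $v$ or $M$.
\end{lemma}

\begin{proof}
(i) In the interior of $\Delta$ we have $S^a\circ\phi_w=k_w+S^{a\cdot w}$. Apply the chain rule; the sign is $\det O_w$.

(ii) Write $S=S^a$. We have
$$
\partial_{v^\perp}(\psi S)=\partial_v(\psi M)-M\partial_v\psi+S\partial_{v^\perp}\psi.
$$
Taking Fourier transforms gives
$$
(1+|\xi|^2)|\widehat{\psi S}|^2\le C\big(1+(\xi\cdot v)^2\big)\sum_U|\widehat U|^2,
$$
where $U$ runs over $\psi S$, $\psi M$, $M\partial_v\psi$ and $S\partial_{v^\perp}\psi$. The claim follows because multiplication by a test function is bounded on $H^{-1/4}$.
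\end{proof}

\section{\textbf{Proof of Theorem \ref{main}}}

The second assertion follows from the first. Indeed, for each integer $L$ the union of the punctured neighbourhoods is open and dense, and we intersect these sets over $L$.

Suppose that the first assertion fails. Then there are $L$ and a sequence $\theta\to\theta_0$, with $\theta\ne\theta_0$, such that each rule $\theta$ generates an $L$-rectifiable tiling. We shall construct an admissible vector. All limits are taken along this sequence, and we pass to subsequences freely. Reversing the parameter only changes the sign of $S^a$, so we may assume $\varepsilon>0$.

As in \cite{BK98,Mc98}, we look at a place where the map stretches most. Here, however, the contrast between consecutive scales tends to zero, and we must extract first-order information. For this we use a penalization of the kind familiar from viscosity solutions \cite{CIL92}.

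Let $u$ be given by Lemma \ref{heat}. Let $f$ be the map of Lemma \ref{jac} followed by the linear map
$$
D=\operatorname{diag}(d,1/d),\qquad d=2L\sqrt{\sup u}\,/\inf u.
$$
This does not change $J$, and $|A(Q)|^2\le C_0$ for a constant $C_0$. The purpose of $D$ is the following. If a matrix $B$ has operator norm at most $L$ and $\inf u\le\det B\le\sup u$, then its least singular value is at least $(\inf u)/L$. So the operator norm of $DB$ is at least $2\sqrt{\sup u}>\sqrt{\det DB}$, and
\begin{equation}\label{nonconf}
DB\text{ has two distinct singular values.}
\end{equation}

\medskip
\textbf{Step 1. An extremal supertile.}

Fix $x_0$ with $\partial_xu(1,x_0)\ne0$, and fix $i$ with $k_i\ne0$. Start from a supertile of height $\varepsilon^{-2}+O(1)$ and pass repeatedly to the $i$-th child. Each step changes the height modulo $h$ by $-\eta_i$. After $O(1/\varepsilon)$ steps we reach a supertile $Q_0$ with $\varepsilon^2T(Q_0)\to1$, whose height is congruent modulo $h$ to a number $x(Q_0)=x_0+O(\varepsilon)$.

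For a descendant $Q=Q_0w$ define
$$
t(Q)=\varepsilon^2T(Q),\qquad x(Q)=x(Q_0)-\eta_w,\qquad E(Q)=J(Q)-u\big(t(Q),x(Q)\big).
$$
Note that $x(Q)\equiv T(Q)\pmod h$. Let $\mathcal F$ be the finite set of descendants with $t(Q)\ge1/4$, including $Q_0$, and put
$$\omega=\varepsilon+\max_{Q\in\mathcal F}|E(Q)|.$$
By Lemmas \ref{jac} and \ref{heat}, $\omega\to0$.

Choose $\Lambda$, independent of $\varepsilon$, so large that $t\ge1/2$ and $\partial_xu(t,x)\ne0$ whenever $t\le1$ and
\begin{equation}\label{region}
(1-t)+(x-x_0)^2\le(C_0+1)/\Lambda.
\end{equation}
Let $Q_*\in\mathcal F$ maximize
$$
\Pi(Q)=|A(Q)|^2+\omega^{-1}E(Q)^2+\Lambda t(Q)-\Lambda\big(x(Q)-x_0\big)^2.
$$
Write $A,E,t,x$ for the values at $Q_*$. Since $\Pi(Q_*)\ge\Pi(Q_0)\ge\Lambda-o(1)$, inequality \eqref{region} holds for small $\varepsilon$. Also $t\le1+o(1)$. We may therefore assume that
\begin{equation}\label{nonzero}
(t,x)\to(t_*,x_*),\qquad t_*\ge1/2,\qquad\partial_xu(t_*,x_*)\ne0.
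\end{equation}
In particular, for small $\varepsilon$ we have $Q_*w\in\mathcal F$ whenever $|w|\le1/\varepsilon$.

\medskip
\textbf{Step 2. Comparing $Q_*$ with its descendants.}

Let $|w|=n\le1/\varepsilon$, and put
$$
H_w=A(Q_*w)-A,\qquad \Gamma_w=E(Q_*w)-E,\qquad R_w=\Pi(Q_*)-\Pi(Q_*w)\ge0.
$$
Expanding the squares gives
\begin{equation}\label{expand}
\begin{split}
R_w+|H_w|^2+\omega^{-1}\Gamma_w^2={}&-2A\cdot H_w-2\omega^{-1}E\,\Gamma_w-2\Lambda(x-x_0)\eta_w\\
&+\Lambda\varepsilon^2\ell_w+\Lambda\eta_w^2.
\end{split}
\end{equation}
By Taylor's formula,
\begin{equation}\label{taylor}
\Gamma_w=J(Q_*w)-J(Q_*)+\partial_xu(t,x)\,\eta_w+O(n\varepsilon^2+\eta_w^2).
\end{equation}
Average over the words of length $n$ with weights $p_w(\theta)$. The averages of $H_w$ and of $J(Q_*w)-J(Q_*)$ vanish. By \eqref{moments}, those of $\eta_w$ and $\eta_w^2$ are $O(n\varepsilon^2)$, and so is that of $\Gamma_w$. Since $|E|\le\omega$, we obtain
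\begin{equation}\label{energy}
\sum_{|w|=n}p_w\big(R_w+|H_w|^2+\omega^{-1}\Gamma_w^2\big)\le Cn\varepsilon^2,\qquad n\le1/\varepsilon,
\end{equation}
with $C$ independent of $n$ and $\varepsilon$.

Every term in \eqref{energy} is nonnegative. So for a fixed word $w$,
$$
R_w=O(\varepsilon^2),\qquad H_w=O(\varepsilon),\qquad \Gamma_w=O(\sqrt\omega\,\varepsilon)=o(\varepsilon).
$$
Substituting in \eqref{expand} and \eqref{taylor}, we find
\begin{align}
A\cdot H_w&=-\Lambda(x_*-x_0)\,\varepsilon k_w+o(\varepsilon),\label{first}\\
J(Q_*w)-J(Q_*)&=-\partial_xu(t_*,x_*)\,\varepsilon k_w+o(\varepsilon).\label{dens}
\end{align}

\medskip
\textbf{Step 3. Comparing $J$ with $\det A$.}

Fix $w$, possibly empty, and apply Lemma \ref{weak} to $Q_*w$ with $n=\lfloor\varepsilon^{-1/2}\rfloor$. By \eqref{energy},
$$
\sum_{|w'|=n}p_{w'}|H_{ww'}-H_w|^2\le\sum_{|w'|=n}p_{w'}|H_{ww'}|^2\le Cp_w^{-1}(n+|w|)\varepsilon^2=o(\varepsilon).
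$$
Hence $J(Q_*w)=\det(A+H_w)+o(\varepsilon)$. In particular $\det A\to u(t_*,x_*)$. Since $\det(A+H)=\det A+\cof A\cdot H+\det H$, formula \eqref{dens} becomes
\begin{equation}\label{second}
\cof A\cdot H_w=-\partial_xu(t_*,x_*)\,\varepsilon k_w+o(\varepsilon).
\end{equation}

\medskip
\textbf{Step 4. The limiting equation.}

Write $Q_*=(\phi,a)$ and replace $f$ by $\phi^{-1}\circ f\circ\phi$. This conjugates all our matrices by one orthogonal matrix, so the estimates are unchanged, and $Q_*$ becomes $\Delta_\theta$. By a diagonal argument we may assume that $a$ is fixed, that $A\to A_0$, and that $H_w/\varepsilon\to K_w$ for every $w$. The $K_w$ are the values of a matrix-valued martingale $K_n$ for the rule $\theta_0$. It is diffusive by \eqref{energy}. Let $K$ be its limit.

\medskip
\emph{Claim. The rows of $K$ are curl-free in the interior of $\Delta_{\theta_0}$.}
\medskip

Let $\chi$ be a test function supported there. For small $\varepsilon$ it is supported in $\Delta_\theta$, and $\int(Df-A)\nabla^\perp\chi=0$. Let $H^{(j)}$ be the step function with values $H_w$, $|w|=j$, and let $n_1=\lfloor1/\varepsilon\rfloor$. The oscillation of $\nabla^\perp\chi$ on a triangle of generation $j$ is $O(r^j)$. Hence \eqref{energy} gives
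$$
\Big|\int(H^{(j+1)}-H^{(j)})\nabla^\perp\chi\Big|\le C\varepsilon r^j\sqrt{j+1}\qquad(j<n_1).
$$
Also $\int(Df-A-H^{(n_1)})\nabla^\perp\chi=O(r^{n_1})=o(\varepsilon)$. Sum over $n\le j<n_1$, divide by $\varepsilon$, and let $\varepsilon\to0$. We get
$$
\Big|\int K_n\nabla^\perp\chi\Big|\le C\sum_{j\ge n}r^j\sqrt{j+1}.
$$
Letting $n\to\infty$ proves the claim.

\medskip
By \eqref{nonconf}, there are orthonormal bases $(v_1,v_2)$ and $(y_1,y_2)$ with $A_0v_i=\mu_iy_i$ and $\mu_1>\mu_2>0$. Put $K^{ij}=y_i\cdot Kv_j$. Since $\det A_0>0$, equations \eqref{first} and \eqref{second} give
\begin{align*}
\mu_1K^{11}+\mu_2K^{22}&=-\Lambda(x_*-x_0)\,S^a,\\
\mu_2K^{11}+\mu_1K^{22}&=-\partial_xu(t_*,x_*)\,S^a.
\end{align*}
This system is invertible. So $K^{11}=c_1S^a$ and $K^{22}=c_2S^a$ for constants $c_1,c_2$, which are not both zero by \eqref{nonzero}. The claim now reads
$$
\partial_{v_1}K^{12}=c_1\partial_{v_2}S^a,\qquad\partial_{v_2}K^{21}=c_2\partial_{v_1}S^a.
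$$
Thus $v_1$ or $v_2$ is admissible for $a$, a contradiction. $\Box$

\section{\textbf{Proof of Theorem \ref{sadun}}}

\subsection{Infinitely many orientations}
The averaging below is related to the circular symmetry of pinwheel diffraction \cite{MPS06}.

\begin{pro}\label{rot}
Suppose that a rule has one label, that the $k_i$ are not all zero, and that the orthogonal parts $O_i$ generate an infinite group. Then there is no admissible vector.
\end{pro}

\begin{proof}
Choose a descendant $Q_1$ lying in the interior of $\Delta$. Let $\psi$ be a test function in the interior of $\Delta$, equal to $1$ near $Q_1$.

We first show that $\psi S\notin L^2$. Indicators of triangles belong to $H^{1/4}$. So, by Lemma \ref{sob}, $\langle\psi S,1_Q\rangle=\int_QS_n$ for each triangle $Q\subset Q_1$ of generation $n$. If $\psi S$ were in $L^2$, the norms $\|S_n\|_{L^2(Q_1)}$ would therefore be bounded. But they grow like $\sqrt n$.

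The mean of $(1+(\xi\cdot v)^2)^{-1}$ over the unit circle is $(1+|\xi|^2)^{-1/2}$. Hence, with $dv$ denoting normalized arc length,
\begin{equation}\label{infinite}
\int I(\psi S,v)\,dv=\int(1+|\xi|^2)^{1/4}|\widehat{\psi S}|^2\,d\xi=\infty.
\end{equation}

Suppose that $v_0$ is admissible, with martingale $M$. Define probability measures on the circle by
$$
\nu_n=\frac1n\sum_{|w|<n}p_w\,\delta_{O_w^{-1}v_0}.
$$
Lemmas \ref{sob} and \ref{field}, with the orthogonality of martingale differences, give
\begin{align*}
\int I(\psi S,v)\,d\nu_n(v)&\le C+\frac Cn\sum_{j\ge0}r^{j/4}\sum_{l<n}\|M_{l+j+1}-M_{l+j}\|_2^2\\
&\le C+\frac Cn\sum_{j\ge0}r^{j/4}\|M_{n+j}\|_2^2\le C'.
\end{align*}

Every weak limit $\nu$ of the $\nu_n$ satisfies $\nu=\sum p_i(O_i^{-1})_*\nu$. For $j\ge1$, the $j$-th cosine and sine coefficients of $\nu$ thus form a vector $z$ with $z=\sum p_iU_iz$, where $U_i$ is the orthogonal matrix induced by $O_i^{-1}$. Strict convexity forces $U_iz=z$ for all $i$. An infinite subgroup of $O(2)$ contains a dense set of rotations, so $z=0$. Hence $\nu_n\to dv$. By Fatou's lemma $I(\psi S,\cdot)$ is lower semicontinuous, so $\int I(\psi S,v)\,dv\le C'$. This contradicts \eqref{infinite}.
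\end{proof}

\subsection{Sadun's rule}
The similarity onto the piece at $A$ has as orthogonal part the reflection in the bisector at $A$. The other piece along $AD$ is the mirror image of this piece in a perpendicular to $AB$. Its orthogonal part is therefore a rotation through $\pm(\pi-\theta)$. The $k_i$ equal $\tan\theta$ or $-\cot\theta$. So Proposition \ref{rot} applies whenever $\theta/\pi$ is irrational.

The function $\log\sin\theta/\log(\frac12\cos\theta)$ is continuous and strictly decreasing. Hence it is rational on a dense set, and this is the set of resonant parameters. At such a parameter, $z=\sin^2\theta$ satisfies $4^jz^i=(1-z)^j$ for some positive integers $i,j$. This equation has exactly one root in $[0,1]$.

If $\theta/\pi$ is also rational, all conjugates of $z$ lie in $[0,1]$, so $z\in\Q$. The algebraic integer $2\cos2\theta=2-4z$ then belongs to $\{-1,0,1\}$. Thus Proposition \ref{rot} applies at all but at most three resonant parameters (compare \cite{Sa98}). Theorem \ref{main} completes the proof. $\Box$

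\section{\textbf{Proof of Theorem \ref{trans}}}

Place $\Delta_\theta$ with its right angle at the origin, its legs on the positive axes, and the angle $\theta$ on the horizontal axis. We use affine coordinates $(x,y)$ in which $\Delta_\theta=\{x,y\ge0,\ x+y\le1\}$. Write $\mathsf c=\cos\theta$ and $\mathsf s=\sin\theta$. We need the following dissections.

\emph{Quartering} cuts a triangle along its midlines. Three pieces have orthogonal part $\mathrm{Id}$, and one has $-\mathrm{Id}$.

For $j=1,2$ put $d_j=\mathsf c^2+j\mathsf s^2$. The \emph{$j$-cut} separates the rectangle $[0,j\mathsf s^2/d_j]\times[0,\mathsf c^2/d_j]$ from two homothetic corner triangles, of ratios $\mathsf c^2/d_j$ and $j\mathsf s^2/d_j$. It divides the rectangle into $j$ equal vertical strips and cuts each along its rising diagonal. These $2j$ triangles are copies of $\Delta_\theta$ with ratio $\mathsf{sc}/d_j$, rotated through $\pm\pi/2$.

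All the orthogonal parts are rotations through multiples of $\pi/2$. So rules built from these dissections are translational.

\subsection{The first family}
We replace the rotations of Section 5 by labels arranged in a Rudin--Shapiro pattern \cite{Ru59}. Let $q$ be a large power of $2$, to be fixed independently of $\theta$. Start from $P=P'=1$. For each monomial $z$ in the list $X,X^2,X^4,\dots,X^{q/2},Y,Y^2,Y^4,\dots,Y^{q/2}$, replace $(P,P')$ by $(P+zP',P-zP')$. The resulting polynomials have a coefficient $\pm1$ at each $X^iY^j$ with $0\le i,j<q$, and $|P|^2+|P'|^2=2q^2$ for $|X|=|Y|=1$.

Let $P_1$ be the sum of these $q^2$ monomials, and put $P_2=(P_1+P)/2$ and $P_3=(P_1+P')/2$. All three have coefficients in $\{0,1\}$, and
\begin{equation}\label{golay}
|P_1|^2+|P_2|^2+|P_3|^2\ge q^2/4\qquad\text{for }|X|=|Y|=1.
\end{equation}

Put $b=32q$, and cut $\Delta_\theta$ into $b^2$ congruent \emph{cells} by parallels to its sides. The \emph{upward} cells are those of the form $(\Delta_\theta+d)/b$ with $d\in\Z^2$. For $j=0,1,2,3$, the \emph{$j$-th horizontal block} consists of the upward cells with
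$$d\in q(1+4j,1)+\{0,\dots,q-1\}^2.$$
Vertical blocks are defined by exchanging the coordinates. All blocks lie in the interior of $\Delta_\theta$. There are three labels.

\medskip
\emph{Label $0$.} Quarter every cell, and apply the $1$-cut to every quarter. In an upward cell, call the piece at the vertex of angle $\theta$ \emph{distinguished}. It is homothetic to $\Delta_\theta$ with ratio $\gamma=\mathsf c^2/(2b)$. Give the labels $1$ and $2$ to two distinguished pieces outside all blocks, and the label $0$ to all other pieces.

\emph{Label $1$.} Make two changes to the rule for label $0$. In one cell of the $0$-th horizontal block, perform the $1$-cut first and quarter its pieces afterwards, still using the label $0$. For $j=1,2,3$, give the label $1$ to the distinguished pieces of those cells of the $j$-th horizontal block that correspond to monomials of $P_j$.

\emph{Label $2$.} Do the same with the vertical blocks and the label $2$.
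\medskip

The three labels have the same contraction vector. Its entries are $\gamma$, $\gamma\tan\theta$ and $\gamma\tan^2\theta$. The scheme, with twelve prototiles, is irreducible. A parameter is resonant exactly when $\log\tan\theta/\log\gamma$ is rational. This function of $\theta$ is analytic and non-constant, so the resonant parameters are countable and dense. At every other parameter, two homothetic pieces of label $0$ have multiplicatively independent ratios, so the scheme is also incommensurable in the sense of \cite{SS21}.

\subsection{Proof of Theorem \ref{trans} (i)}
By Theorem \ref{main}, it is enough to exclude admissible vectors. Lemma \ref{field}(i) shows that the three labels have the same admissible vectors, and that this set is invariant under rotation through $\pi/2$.

Suppose that $v$ is admissible. It is annihilated by a linear form $\varpi=x+\vartheta y$ or $\varpi=y+\vartheta x$ with $|\vartheta|\le1$. We treat the first case; in the second, use label $2$ in place of label $1$.

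The transversal fields satisfy
$$
S^a=\sum_i\big(k_i1_{\phi_{a,i}(\Delta)}+S^{a\cdot i}\circ\phi_{a,i}^{-1}\big).
$$
Hence $W=S^1-S^0$ is a sum $W_0+W_1+W_2+W_3$, with $W_j$ supported in the $j$-th horizontal block. For $j\ge1$, $W_j$ is the sum of the copies of $W$ in the relabelled pieces of that block. Let $G$ and $G_j$ be the push-forwards of $W$ and $W_j$ under $\varpi$, so that $\widehat G(\tau)=\langle W,e^{-i\tau\varpi}\rangle$.

\medskip
\textbf{Step 1. $G$ belongs to $H^{3/4}(\R)$.}

Lemma \ref{field}(ii), with $\psi=1$ near the blocks, gives $I(W,v)<\infty$. Since $W$ has compact support, it is unchanged by a suitable smooth cutoff in the direction $v$. So there is a Schwartz function $\zeta$ with
$$
\widehat W(\tau v^\perp)=\int\zeta(\tau')\,\widehat W(\tau'v+\tau v^\perp)\,d\tau'.
$$
The Cauchy--Schwarz inequality yields
$$\int(1+\tau^2)^{3/4}|\widehat W(\tau v^\perp)|^2\,d\tau\le C\,I(W,v)<\infty.$$
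Up to a rescaling of $\tau$, the function $\widehat W(\tau v^\perp)$ is $\widehat G$.

\medskip
\textbf{Step 2. $G$ vanishes.}

Put $[G]^2=\int|\tau|^{3/2}|\widehat G|^2\,d\tau$. On functions supported in $[-1,1]$, this is equivalent to the squared $H^{3/4}$ norm. The $G_j$ are supported in intervals of length $1/16$, separated by gaps of length $1/16$. So each $G_j$ is the product of $G$ with a translate of one fixed smooth cutoff, and
\begin{equation}\label{upper}
\sum_{j=0}^3[G_j]^2\le C_2[G]^2
\end{equation}
with an absolute constant $C_2$. On the other hand, for $j=1,2,3$,
$$
|\widehat G_j(\tau)|=\gamma^2\,\big|P_j(e^{-i\tau/b},e^{-i\vartheta\tau/b})\big|\,|\widehat G(\gamma\tau)|.
$$
Since $\gamma\ge1/(128q)$, inequality \eqref{golay} gives
$$
\sum_{j=1}^3[G_j]^2\ge\tfrac14q^2\gamma^{3/2}[G]^2\ge\tfrac14\,128^{-3/2}q^{1/2}[G]^2.
$$
Fix $q$ so large that the last coefficient exceeds $C_2$. As $[G]<\infty$, we conclude that $G=0$. By \eqref{upper}, $G_0=0$ too.

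\medskip
\textbf{Step 3. The first moment of $W_0$.}

For a compactly supported distribution $U$ of integral zero, let $\mom U\in\R^2$ be its first moment. If $\phi$ is a similarity with ratio $\rho$ and orthogonal part $O$, then $\mom(U\circ\phi^{-1})=\rho^3O\mom U$.

Let $\mathcal QU$ be the sum of the copies of $U$ in the four quarters of $\Delta_\theta$. Let $\mathcal CU$ be the sum of the copies of $U$ in the four pieces of the $1$-cut, plus a step function $\varphi$. This function equals $2\tan\theta$ on the piece of ratio $\mathsf c^2$, equals $-2\cot\theta$ on the piece of ratio $\mathsf s^2$, and equals $\tan\theta-\cot\theta$ on the rectangle. Then, for some matrix $B$,
$$
\mom\mathcal QU=\tfrac14\mom U,\qquad\mom\mathcal CU=\mom\varphi+B\mom U.
$$
By construction, $W_0$ is a homothetic copy of $\mathcal C\mathcal QS^0-\mathcal Q\mathcal CS^0$, whose first moment is $\frac34\mom\varphi$. Since $G_0=0$, we get $\varpi(\mom\varphi)=0$.

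Using the centroids of the two corner triangles and of the rectangle, we find that the $x$-coordinate of $\mom\varphi$ is
$$
2\mathsf{sc}\Big[\mathsf c^2\Big(\mathsf s^2+\frac{\mathsf c^2}3\Big)-\frac{\mathsf s^4}3+(\mathsf s^2-\mathsf c^2)\frac{\mathsf s^2}2\Big]=\frac{\mathsf{sc}(1+\mathsf c^2)}3\ne0.
$$
Thus every admissible vector is parallel to the nonzero vector $\mom\varphi$. This is impossible, because $v$ and $v^\perp$ are both admissible. $\Box$

\subsection{Proof of Theorem \ref{trans} (ii)}
Diophantine conditions are known to give rates in renewal problems of this type; see \cite{DI12} for Kakutani partitions. We prove the estimate we need.

\begin{pro}\label{dioph}
Suppose that, for some $c>0$ and $0<\nu<1$,
\begin{equation}\label{D}
\sum_jp_j(1-\cos\tau\ell_j)\ge c|\tau|^{-\nu}\qquad\text{for }|\tau|\ge1.
\end{equation}
Then every tiling generated by the rule is rectifiable.
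\end{pro}

\begin{proof}
Redefine $F$ to be $0$ on $(-\infty,-\ell_*)$. By \eqref{ren}, the function $g=F-\sum p_jF(\cdot-\ell_j)$ is bounded and has compact support. For $\operatorname{Re}z>0$ the Laplace transforms satisfy
$$
\widetilde F(z)=\frac{\widetilde g(z)}{1-\sum_jp_je^{-z\ell_j}}.
$$
For $0\le\operatorname{Re}z\le1$ and $\tau=\operatorname{Im}z$, the real part of the denominator is at least $e^{-\ell_*}$ times the left side of \eqref{D}. That side cannot vanish at any $\tau\ne0$, since it would then vanish at all multiples of $\tau$. So the only zero of the denominator in this strip is a simple zero at $0$.

Let $c_*$ be the residue of $\widetilde F$ at $0$. Letting $\operatorname{Re}z\to0$, we see that $F_0=F-c_*1_{(0,\infty)}$ has a smooth Fourier transform, and that its $n$-th derivative is $O((1+|\tau|)^{\nu(n+1)})$. Let $\zeta_\delta$ be a standard mollifier on $\R$ of radius $\delta\le1$. Fourier inversion and $n$ integrations by parts give
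$$
|F_0*\zeta_\delta(T)|\le C_nT^{-n}\delta^{-1-\nu(n+1)},\qquad T\ge1.
$$
Since $e^{2T}F(T)$ is nondecreasing,
$$
e^{-4\delta}F*\zeta_\delta(T-\delta)\le F(T)\le e^{4\delta}F*\zeta_\delta(T+\delta).
$$
Fix $\beta\in(1,1/\nu)$, take $\delta=T^{-\beta}$, and choose $n$ large. We obtain $F(T)=c_*+O(T^{-\beta})$; in particular $c_*\ge1$.

Let $B$ be a square of side $2^j$. Group the tiles into supertiles of height $\frac j2\log2+O(1)$. Those that meet $\partial B$ contain $O(2^{3j/2})$ tiles in all, and each of the others has density $c_*+O(j^{-\beta})$. Hence $B$ contains $4^j(c_*+O(j^{-\beta}))$ centroids, uniformly in $B$. Proposition \ref{BK} applies.
\end{proof}

The second family has one label. Quarter $\Delta_\theta$, and apply the $1$-cut to one upward quarter and the $2$-cut to another. The scheme has four prototiles and is irreducible. It has homothetic pieces of ratios $1/2$ and $\mathsf c^2/2$, so it is incommensurable for all but countably many $\theta$. The additive group spanned by the $\ell_i$ contains $\log2$ and $z_j\log2$ for $j=1,2,3$, where
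$$
(z_1,z_2,z_3)=\big(\log_2\mathsf c^2,\ \log_2\mathsf s^2,\ \log_2(1+\mathsf s^2)\big).
$$
The functions $1,z_1,z_2,z_3$ of $\theta$ are linearly independent. To see this, continue a linear relation analytically to $(0,\pi/2)$ and let $\theta$ tend to each endpoint.

By the theorem of Kleinbock and Margulis \cite{KM98}, almost no point of a real-analytic curve in $\R^3$ that lies in no affine plane is very well approximable. In particular, since $3/8>1/3$, for almost every $\theta$ there is $c>0$ such that
\begin{equation}\label{KM}
\max_j\operatorname{dist}(nz_j,\Z)\ge c|n|^{-3/8}\qquad\text{for all integers }n\ne0.
\end{equation}

Fix such a $\theta$. Let $|\tau|\ge1$ and $\delta=\max_i\operatorname{dist}(\tau\ell_i,2\pi\Z)$. Then $\tau\log2=2\pi n+O(\delta)$ for an integer $n=O(|\tau|)$, and $\operatorname{dist}(nz_j,\Z)=O(\delta)$ for each $j$. If $n=0$, then $\delta$ is bounded below. Otherwise \eqref{KM} gives $\delta\ge c'|\tau|^{-3/8}$. Thus \eqref{D} holds with $\nu=3/4$, and Proposition \ref{dioph} completes the proof. $\Box$

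\end{document}
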